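\documentclass[twocolumn,pra]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Noisy Closed Timelike Curves and the Capacity of a Radio to the Past}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bub and Stairs showed that entanglement and a local interaction with a closed timelike curve (CTC) allow superluminal signaling and, through a relay, signaling to the past, in both the Deutsch model (D-CTCs) and the postselected model (P-CTCs). Their protocols send one bit and assume perfect CTCs and perfect Bell pairs. We determine the capacity of such a radio for arbitrary noise on the CTC and an arbitrary shared state. For D-CTCs it equals the ordinary classical capacity of the noise channel, provided only that the shared state is not a product. Every smaller rate is reached with a number of copies of the state that does not grow with the length of the message. A noiseless $d$-dimensional D-CTC carries exactly $d-1$ messages without error, and $d$ messages with arbitrarily small error. For P-CTCs the capacity is a regularized Holevo quantity under a relative entropy constraint, which we evaluate for all pure shared states. With unlimited copies it is the retrocausal capacity of Ji, Lloyd, and Wilde multiplied by a contraction coefficient of the state. For Bell pairs of visibility $v$ this coefficient is $v^2$.
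\end{abstract}

\maketitle

\section{Introduction}

Some solutions of Einstein's equations contain closed timelike curves (CTCs), and quantum information theory offers two main accounts of how a system on such a curve interacts with ordinary, causality-respecting (CR) systems.

In Deutsch's account \cite{Deutsch}, the CTC system must leave the past mouth of a wormhole in the state in which it enters the future mouth. If it meets a CR system in the state $\beta$ through a unitary $U$, its state $\sigma$ satisfies
\begin{equation}
\sigma=\Tr_{CR}\big(U(\beta\otimes\sigma)U^\dagger\big).
\label{deutsch}
\end{equation}
When there are several solutions, the one of maximum entropy is taken. We call such curves D-CTCs. In the second account, due to Bennett and Schumacher, Svetlichny, and Lloyd \emph{et al.} \cite{Svet,Lloyd}, the trip to the past is a teleportation whose Bell measurement is postselected on the outcome that needs no correction. These are P-CTCs.

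Both models are nonlinear. Brun, Harrington, and Wilde (BHW) \cite{BHW} showed that D-CTCs distinguish non-orthogonal states perfectly, and Brun and Wilde \cite{BW} showed that P-CTCs can force the outcome of a measurement. Ralph \cite{Ralph} proposed a P-CTC `radio to the past.' Bub and Stairs \cite{BS} gave a consistency condition that reconciles the descriptions of these effects in different reference frames, and concluded that both models allow signaling to the past by way of two spacelike links. Each of their D-CTC links sends one bit with one Bell pair and two noiseless CTC qubits. The general BHW circuit, with two states per message, gives $\lfloor d/2\rfloor$ messages for a CTC of dimension $d$. Ghosh, Adhikary, and Paul \cite{Ghosh} extended Ralph's circuit to four states.

The strongest quantitative result we know is that of Ji, Lloyd, and Wilde (JLW) \cite{JLW}. They found the capacity $\Lambda(\cN)$ of a P-CTC with noise channel $\cN$ that runs from the sender back to the receiver, when the two also have a perfect quantum memory of unlimited size. For D-CTCs, Bacon \cite{Bacon} discussed error correction and Dziewit \emph{et al.} \cite{Dziewit} studied a discrimination circuit under thermal noise, but to our knowledge no optimal protocol or capacity has been found, with or without noise.

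Here we find the capacity of the Bub--Stairs radio in both models. The CTC is confined to one laboratory and has an arbitrary noise channel $\cN$. The only link between the laboratories is a supply of copies of an arbitrary state $\omega$. For D-CTCs the results are (D1) and (D2) below: the capacity is the ordinary classical capacity $C(\cN)$, and a bounded number of copies of any correlated state achieves any smaller rate. For P-CTCs they are (P1) and (P2): the capacity depends on both the number and the quality of the copies, and the JLW value is the limit of plentiful perfect pairs.

All systems are finite-dimensional, measurements have finitely many outcomes, and logarithms are to base 2. We write $H$ for entropy, $D$ for relative entropy, and $\chi$ for the Holevo quantity of an ensemble. We use the identity
\begin{equation}
\sum_u p_uD(\rho_u\|\varsigma)=\chi(\{p_u,\rho_u\})+D\Big(\sum_up_u\rho_u\Big\|\varsigma\Big).
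\label{donald}
\end{equation}
A rate $R$ is achievable if $n$ uses of the CTC carry at least $2^{nR}$ messages with a worst-case error that vanishes as $n\to\infty$. The capacity is the supremum of achievable rates. If $M$ equiprobable messages are decoded from states $\rho_m$ with error $\epsilon$, the Holevo bound and Fano's inequality give
\begin{equation}
(1-\epsilon)\log M\le\chi(\{\rho_m\})+1.
\label{fano}
\end{equation}

\section{D-CTCs}

Alice and Bob are spacelike separated and share $k$ copies of $\omega$. To send a message $m$, Alice measures her systems. She obtains outcome $i$ with probability $p_{i|m}>0$, and Bob is left with the state $\beta_{m,i}$. Whatever she measures,
\begin{equation}
\sum_ip_{i|m}\beta_{m,i}=\bar\beta:=\omega_B^{\otimes k}.
\label{average}
\end{equation}

Bob has $n$ CTC systems of dimension $d$. His circuit, including ancillas and a final measurement, is an instrument $\{\cT_y\}$ from his share and the CTC systems to the CTC systems. The outcome $y$ is his guess of $m$. With noise, Eq.~(\ref{deutsch}) becomes
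\begin{equation}
\sigma=\cL_\beta(\sigma):=\cN^{\otimes n}\Big(\sum_y\cT_y(\beta\otimes\sigma)\Big).
\label{loop}
\end{equation}
He obtains $y$ with probability $\Tr\,E_y(\beta\otimes\sigma)$, where $\{E_y\}$ is the POVM of the instrument. Like Bub and Stairs, we calculate in a frame in which Alice measures first, so that $\beta=\beta_{m,i}$. Call the resulting fixed point $\sigma_{m,i}$. We return to other frames below.

We begin with a single noiseless CTC.
\begin{itemize}
\item[(D1)] Let $d\ge2$, and allow any shared state. The largest number of messages that a noiseless $d$-dimensional D-CTC carries without error is $d-1$. For $M$ messages, the supremum of the average success probability is $\min(1,d/M)$.
\end{itemize}
So a CTC qutrit sends a perfect bit, while a CTC qubit sends a bit with arbitrarily small error but never perfectly.

The circuit for $d-1$ messages uses the BHW idea of keeping a correct guess on the CTC and disturbing a wrong one. Alice and Bob share a maximally entangled state with Schmidt basis $\ket{j,s}$, where $j\in\mathbb Z_d$ and $s\in\mathbb Z_{d-1}$. For $g\in\mathbb Z_d$ with $g\ne j$, let $[g-j]\in\{1,\dots,d-1\}$ be the residue of $g-j$ modulo $d$, and define
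\begin{align}
\varphi(g;j,s)&=s+[g-j]\pmod{d-1},\\
\Omega_{g,m}&=\{(j,s):j\ne g,\ \varphi(g;j,s)=m\}.
\end{align}
For fixed $(j,s)$, the map $g\mapsto\varphi$ is a bijection onto $\mathbb Z_{d-1}$. So for each $m$ the $d$ sets $\Omega_{g,m}$ partition the basis. The map $s\mapsto\varphi$ is also a bijection, so $\Omega_{g,m}$ contains exactly one pair $(j,s)$ for each $j\ne g$.

To send $m$, Alice measures in the union of the Fourier bases of the subspaces spanned by these $d$ sets. Bob is left with a vector whose amplitudes have equal modulus on some $\Omega_{g,m}$ and vanish elsewhere. He measures $(j,s)$, and he measures the CTC system in its standard basis, with result $h$.
\begin{itemize}
\item If $j\ne h$, he outputs $\varphi(h;j,s)$ and sends $\ket h$ into the wormhole.
\item If $j=h$, he outputs anything and sends $\ket{h+1}$.
\end{itemize}
The value $h=g$ never changes, and any other value advances with probability $1/(d-1)$. Hence $\ket g\bra g$ is the unique fixed point, and Bob outputs $m$ with certainty.

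For $d$ messages, take $d$ pairs in the state $\sqrt{1-\delta}\ket{00}+\sqrt\delta\ket{11}$, with $0<\delta<1$. Alice measures pair $m$ in the computational basis and the others in the diagonal basis. Bob measures the CTC system and outputs the result $h$. He then measures his $h$th qubit in the computational basis, and sends $\ket h$ if he finds 0 and $\ket{h+1}$ if he finds 1. Every $h\ne m$ advances with probability $\delta$. With probability $1-\delta$ Alice leaves his $m$th qubit in $\ket0$, and then the unique fixed point is $\ket m\bra m$. The error is at most $\delta$. For $M>d$, using $d$ of the messages gives an average success probability of at least $(1-\delta)d/M$.

To see that nothing better is possible, note that $\sigma_{m,i}\le I$. By Eq.~(\ref{average}),
\begin{equation}
\sum_{m,i}p_{i|m}\Tr\,E_m(\beta_{m,i}\otimes\sigma_{m,i})\le\sum_m\Tr\,E_m(\bar\beta\otimes I)=d.
\label{count}
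\end{equation}
This proves the bound $d/M$.

It remains to exclude $M=d$ with zero error. Restrict Bob's share to $\supp\bar\beta$. Zero error means that $E_m$ acts as the identity on $\supp\beta_{m,i}\otimes\supp\sigma_{m,i}$. Equality in (\ref{count}) means that it annihilates $\supp\beta_{m,i}\otimes\supp(I-\sigma_{m,i})$. So $\sigma_{m,i}$ has no eigenvalue strictly between 0 and 1, and is a pure state $\ket{v_{m,i}}\bra{v_{m,i}}$. For $\psi\in\supp\beta_{m,i}$ we therefore have
\begin{equation}
E_m(\ket\psi\otimes I)=\ket\psi\otimes\ket{v_{m,i}}\bra{v_{m,i}}.
\end{equation}
Since $E_m$ is Hermitian, two outcomes $i$ with different rays $v_{m,i}$ leave Bob with orthogonal states. For each $m$ the supports of the $\beta_{m,i}$ span his space. Hence
\begin{equation}
E_m=\sum_w\Pi^m_w\otimes\ket w\bra w,
\label{form}
\end{equation}
where $w$ runs over the distinct rays $v_{m,i}$, and the $\Pi^m_w$ are mutually orthogonal projectors onto the spans of the corresponding supports. Let $V$ be any Kraus operator of $\sum_y\cT_y$. The fixed point condition and linearity show that $V(\psi\otimes w)$ is a multiple of $w$ for all $\psi$ in the range of $\Pi^m_w$.

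Now fix $m$ and $i$, write $v=v_{m,i}$, and take $\psi\in\supp\beta_{m,i}$. For $m'\ne m$ we have $E_{m'}(\psi\otimes v)=0$. By (\ref{form}), $\Pi^{m'}_w\psi=0$ unless $w\perp v$. For any $x\perp v$ we have $E_m(\psi\otimes x)=0$, and so
\begin{equation}
\psi\otimes x=\sum_{m'\ne m}\ \sum_{w\perp v}\langle w|x\rangle\,\Pi^{m'}_w\psi\otimes w.
\end{equation}
It follows that $V(\psi\otimes x)\perp v$. Thus $\cL_{\beta_{m,i}}$ maps the states supported on $v^\perp$ into themselves, and by Brouwer's theorem it has a fixed point among them. Mixing this with $\ket v\bra v$ gives a fixed point of positive entropy, which contradicts the choice of $\sigma_{m,i}$. This completes the proof of (D1).

With noise, \emph{an error-free signal is possible for some $n$ if and only if $\cN$ has positive zero-error capacity}. If it does, some $\cN^{\otimes n}$ has three mutually orthogonal outputs, and the qutrit circuit can be run on them. Conversely, suppose the messages 0 and 1 are sent without error. Since $\Tr\bar\beta^2>0$, Eq.~(\ref{average}) gives $i,i'$ with $\Tr\,\beta_{0,i}\beta_{1,i'}>0$. Then $\sigma_{0,i}$ and $\sigma_{1,i'}$ must be orthogonal, and both are outputs of $\cN^{\otimes n}$.

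We turn to vanishing error. Let $\chi(\cN)$ be the largest Holevo quantity of an ensemble of outputs of $\cN$. The classical capacity of $\cN$ is $C(\cN)=\sup_n\chi(\cN^{\otimes n})/n$ \cite{HSW}.
\begin{itemize}
\item[(D2)] For every $R<C(\cN)$ there is a $k$, depending only on $\cN$ and $R$, such that $k$ copies of any non-product state $\omega$ achieve the rate $R$ with exponentially small error. No rate above $C(\cN)$ is achievable with any number of copies of any state.
\end{itemize}
A product state carries no signal, since then $\beta_{m,i}=\bar\beta$ always. So (D2) gives the capacity in every case.

For the upper bound, Bob's guess comes from a measurement on $\rho_m=\sum_ip_{i|m}\beta_{m,i}\otimes\sigma_{m,i}$. Let $\varsigma$ be the average of $\sigma_{m,i}$ over $m$ and $i$. By Eq.~(\ref{average}), $\bar\beta\otimes\varsigma=\sum_ip_{i|m}\beta_{m,i}\otimes\varsigma$ for each $m$. Equation (\ref{donald}) and the joint convexity of $D$ give
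\begin{align}
\chi(\{\rho_m\})&\le\frac1M\sum_mD(\rho_m\|\bar\beta\otimes\varsigma)\nonumber\\
&\le\frac1M\sum_{m,i}p_{i|m}D(\sigma_{m,i}\|\varsigma)\le nC(\cN).
\label{converseD}
\end{align}
The last step holds because the preceding sum is the Holevo quantity of an ensemble of outputs of $\cN^{\otimes n}$. Now apply (\ref{fano}).

For achievability, we regard the loop as a machine with finite memory that measures a fresh copy of Bob's state at each step. This picture underlies Refs.~\cite{RM,VKW}. The machine is a finite-memory hypothesis test in the sense of Hellman and Cover \cite{HC}, and it reads out a state as D-CTC cloning does \cite{BWW}. The difficulty is that it must spend almost all its memory on the message, and must finish before the noise corrupts that memory. Dividing the message into $k$ long blocks meets both demands.

Fix $0<R<R'<C(\cN)$. Below capacity, ordinary codes have exponentially small error. Precisely, there is a $\gamma>0$ such that for all large $n$, $\cN^{\otimes n}$ has a code with at least $2^{nR'}$ codewords, each decoded with error at most $\xi=2^{-\gamma n}$. This follows from Hayashi's random coding bound \cite{Hayashi}, applied to an ensemble for a fixed tensor power of $\cN$, after discarding the worse half of the codewords. Choose $k$ so that
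\begin{equation}
R(1+6/k)<R',\qquad 3R/k<\gamma,
\label{choosek}
\end{equation}
and put $Q=2^{\lceil nR/k\rceil}$. The message is a string $(a_1,\dots,a_k)\in\{1,\dots,Q\}^k$.

Because $\omega$ is not a product, there are effects $0\le X,Y\le I$ with
\begin{equation}
c:=\Tr\,(X\otimes Y)\omega-pq\ne0,
\end{equation}
where $p=\Tr\,X\omega_A$ and $q=\Tr\,Y\omega_B$. Necessarily $0<p<1$. Replacing $Y$ by $I-Y$ if needed, we take $c>0$. To write the symbol $a$ on one copy, Alice makes the two-outcome measurement whose first effect is
\begin{equation}
X_a=(a/Q)X+(1-a/Q)pI.
\end{equation}
Depending on her outcome, Bob's probability for $Y$ on that copy becomes
\begin{equation}
q+\frac{ac}{Qp}\quad\text{or}\quad q-\frac{ac}{Q(1-p)}.
\label{values}
\end{equation}
These $2Q$ numbers are at least $c/Q$ apart, so an estimate with error below $c/(2Q)$ identifies $a$. For a Bell pair with $X=Y=\ket0\bra0$, Alice gets the same values from a projective measurement in a basis rotated by $\vartheta$, where $\cos2\vartheta=a/Q$.

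Bob's machine has three parts: a register of $k$ symbols; a cyclic clock $(j,s)$ with $1\le j\le k$ and $1\le s\le Q^3$; and a counter $u\in\{0,\dots,Q^3\}$. One step does the following.
\begin{itemize}
\item If $s=1$, set $u=0$.
\item Measure $\{Y,I-Y\}$ on copy $j$. On outcome $Y$, increase $u$ by one, unless it is already $Q^3$.
\item If $s=Q^3$, overwrite register entry $j$ with the symbol whose value in (\ref{values}) is nearest to $u/Q^3$.
\item Advance $s$, moving cyclically to the next $j$ when $s$ wraps around.
\end{itemize}
The machine has at most $2kQ^{k+6}$ states. By (\ref{choosek}) this is below $2^{nR'}$ for large $n$.

Fix the message and Alice's outcomes, and let $P$ be the resulting transition matrix of the machine. Run it for $T=2kQ^3$ steps from any initial state. During the last $kQ^3$ steps each register entry is overwritten once, from a complete run of $Q^3$ independent trials. By Hoeffding's inequality, the register then differs from the message with probability at most $2ke^{-c^2Q/2}$.

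In the actual circuit, each machine state is assigned a codeword. Bob decodes the CTC systems to a state $z$ and outputs its register. He performs one step of the machine and sends the codeword of the new state into the wormhole. With probability $\xi$ he sends a fixed codeword instead. This makes $\cL_\beta$ a strict contraction on states, so the fixed point is unique.

Let $\pi$ be the distribution of $z$ at the fixed point. Then $\pi=\pi PJ$, where the stochastic matrix $J$ describes encoding, noise, and decoding, and has diagonal entries at least $1-2\xi$. So $\pi$ and $\pi P$ differ by at most $2\xi$ in total variation. Since $P$ does not increase this distance, $\pi$ and $\pi P^T$ differ by at most $2T\xi$. Bob's error is therefore at most
\begin{equation}
2ke^{-c^2Q/2}+4kQ^3\,2^{-\gamma n},
\end{equation}
which is exponentially small by (\ref{choosek}). This proves (D2). Taking $k=1$ and $R$ small in (\ref{choosek}) shows that a single copy of any correlated state gives a positive rate whenever $C(\cN)>0$.

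We can now compare frames. The probability of the pair of outcomes $(i,y)$ is as follows.
\begin{itemize}
\item For observers $O_1$, who see Alice measure first, it is $p_{i|m}\Tr\,E_y(\beta_{m,i}\otimes\sigma_{m,i})$.
\item For observers $O_2$, who see Bob act first, it is $p_{i|m}\Tr\,E_y(\beta_{m,i}\otimes\bar\sigma)$, where $\bar\sigma$ is the fixed point of $\cL_{\bar\beta}$.
\end{itemize}
The Bub--Stairs condition says that all observers agree about what happens, and that nothing happens to which some observer assigns probability zero. They showed for the BHW circuit that this favors $O_1$. The same holds for every circuit with unique fixed points $\sigma_{m,i}$, including all those constructed above.

To see this, use $p_{i|m}\beta_{m,i}\le\bar\beta$ to obtain $\cL_{\beta_{m,i}}(\bar\sigma)\le\bar\sigma/p_{i|m}$. So $\cL_{\beta_{m,i}}$ maps the states supported in $\supp\bar\sigma$ into themselves, and its unique fixed point is one of them. Every event possible for $O_1$ is then possible for $O_2$, and the condition leaves exactly the events possible for $O_1$.

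Our error-free protocols thus need only the consistency condition. The condition does not select nonzero probabilities, and for those we have adopted the priority of $O_1$ as part of the model. In particular, Bob's input is conditioned on Alice's recorded outcome and nothing else. There are rival prescriptions on which no signal is sent \cite{BLSS,Kent}; see also \cite{Dunlap}. Our results concern the model of Ref.~\cite{BS}.

To reach the past, place Alice, Clio, and Bob at $(t,x)=(0,0)$, $(-1,2)$, and $(-2,0)$, with the speed of light equal to 1. Clio is spacelike separated from both of the others, and Bob is in Alice's past. Give Clio and Bob identical noisy D-CTCs. Clio decodes Alice's message and sends it on with a second set of pairs. The errors of the two links add, so every rate below $C(\cN)$ reaches Bob. For each $m$, Bob's inputs still form an ensemble satisfying (\ref{average}), so (\ref{count}) and (\ref{converseD}) still apply, as does the zero-error argument. Both (D1) and (D2) therefore hold for the radio to the past.

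\section{P-CTCs}

In the P-CTC radio the sender holds the CTC. Brun and Wilde force an outcome by making the loop inconsistent for all the others. With noise, an unwanted outcome can in general only be given a smaller weight.

Let $\ket\Phi$ be the standard maximally entangled state of the $n$ CTC systems and a copy of them, and let $\Phi=\ket\Phi\bra\Phi$. Closing a channel $\cK$ around the noisy loop gives the weight
\begin{equation}
w(\cK)=\bra\Phi(\cK\circ\cN^{\otimes n}\otimes\id)(\Phi)\ket\Phi.
\end{equation}
Let $w_+>0$ and $w_-\ge0$ be its maximum and minimum over channels, attained at $\cK_+$ and $\cK_-$. Put $\kappa_n=w_+/w_-$, which may be infinite. Product channels show that $\kappa_{n+n'}\ge\kappa_n\kappa_{n'}$, so
\begin{equation}
\Lambda:=\lim_{n\to\infty}\tfrac1n\log\kappa_n=\sup_n\tfrac1n\log\kappa_n.
\label{Lambda}
\end{equation}
This is the JLW retrocausal classical capacity, which they express as the max-information of $\cN$ plus its regularized Doeblin information \cite{JLW}.

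To send $m$, Alice applies a channel $\cT_m$ from her $k$ systems and the CTC systems to the CTC systems. Define an operator $W_m$ on her share by $\Tr\,W_m\tau=w(\cT_m(\tau\otimes\cdot))$ for all states $\tau$. Then
\begin{equation}
w_-I\le W_m\le w_+I.
\label{range}
\end{equation}
Postselection leaves Bob with the normalization of $\Tr_A(W_m\otimes I)\omega^{\otimes k}$; we require a nonzero total weight. This is the entangled description favored by the Bub--Stairs condition. Indeed, an outcome of Bob's that is possible for this state is also possible for $\omega_B^{\otimes k}$, the state he has in a frame where he measures first.

Restrict Alice's system to $\supp\omega_A$, write $\alpha_k=\omega_A^{\otimes k}$, and define
\begin{equation}
\cS_k(\tau)=\Tr_A\big(\alpha_k^{-1/2}\tau\alpha_k^{-1/2}\otimes I\big)\omega^{\otimes k}.
\end{equation}
The map $\cS_k$ is positive and trace preserving, it factorizes on product states, and $\cS_k(\alpha_k)=\omega_B^{\otimes k}$. Let
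\begin{equation}
f(\lambda)=\sup\ \tfrac1k\,\chi(\{p_u,\cS_k(\tau_u)\}),
\end{equation}
where the supremum is over all $k$ and all finite ensembles with cost
\begin{equation}
\sum_up_uD(\tau_u\|\alpha_k)\le k\lambda.
\end{equation}
This is a relative of the information bottleneck function \cite{DHW}.
\begin{itemize}
\item[(P1)] With $\lfloor rn\rfloor$ copies of $\omega$ for $n$ uses of the P-CTC, where $r>0$, the capacity is $rf(\Lambda/r)$.
\end{itemize}

The function $f$ is nondecreasing, and $f(0)=0$. Mixing an ensemble, with weight $\theta$, with the single state $\alpha_k$ multiplies its cost by $\theta$. By concavity of $\chi$ in the probabilities, the mixture keeps at least the fraction $\theta$ of the Holevo quantity. Hence
\begin{equation}
f(\theta\lambda)\ge\theta f(\lambda)\qquad(0<\theta\le1).
\label{scale}
\end{equation}

For the upper bound, Bob's state is $\cS_k(\tau_m)$, where by (\ref{range})
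\begin{equation}
\tau_m=\frac{\alpha_k^{1/2}W_m\alpha_k^{1/2}}{\Tr\,W_m\alpha_k}\le\kappa_n\alpha_k.
\label{dom}
\end{equation}
(The inequality is vacuous if $\kappa_n=\infty$.) Operator monotonicity of the logarithm and (\ref{Lambda}) give $D(\tau_m\|\alpha_k)\le n\Lambda$. So
\begin{equation}
\chi(\{\cS_k(\tau_m)\})\le kf(n\Lambda/k)\le rnf(\Lambda/r),
\end{equation}
by (\ref{scale}) with $\theta=k/(rn)$. Now apply (\ref{fano}).

For achievability we may assume $\Lambda>0$. By (\ref{scale}) it is enough to take an ensemble $\{p_u,\tau_u\}$ on $b$ copies with cost $\bar D<b\Lambda/r$, and to achieve every rate below $r\chi_0/b$, where $\chi_0=\chi(\{p_u,\cS_b(\tau_u)\})$. Choose $\delta>0$ with $r(\bar D+2\delta)/b<\Lambda$. Put $L=\lfloor rn/b\rfloor$ and $\alpha=\alpha_{bL}$, and write $\cS=\cS_{bL}$.

Draw $\lceil2^{L(\chi_0-\delta)}\rceil$ codewords $\tau=\tau_{u_1}\otimes\dots\otimes\tau_{u_L}$, with letters chosen independently from $\{p_u\}$. By the random coding theorem of Holevo, Schumacher, and Westmoreland \cite{HSW}, Bob can decode the states $\cS(\tau)$ with an expected average error that tends to zero.

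Alice cannot steer to these states exactly, so we trim them. Let $\bar H=\sum_up_uH(\tau_u)$, so that $\bar H+\bar D=-\sum_up_u\Tr\,\tau_u\log\alpha_b$. Let $\Pi$ project onto the eigenvalues of $\tau$ that are at most $2^{-L(\bar H-\delta)}$. Let $\Theta$ project onto the eigenvalues of $\alpha$ that are at least $2^{-L(\bar H+\bar D+\delta)}$. Then
\begin{equation}
\tilde\tau:=\Theta\Pi\tau\Pi\Theta\le2^{-L(\bar H-\delta)}\Theta\le2^{L(\bar D+2\delta)}\alpha.
\end{equation}
By the law of large numbers, the expectations of $\Tr\,\tau\Pi$ and $\Tr\,\tau\Theta$ tend to 1. The gentle measurement lemma \cite{Winter} gives
\begin{equation}
\|\tau-\tilde\tau\|_1\le2\sqrt{1-\Tr\,\tau\Theta}+1-\Tr\,\tau\Pi,
\end{equation}
so the expectation of this distance tends to zero.

Choose a code for which the average of decoding error plus distance tends to zero, and discard the worse half of its codewords. Both quantities now vanish uniformly in the message $m$. For large $n$, the normalized states $\hat\tau_m=\tilde\tau_m/\Tr\,\tilde\tau_m$ satisfy $\hat\tau_m\le\Gamma\alpha$ with $\Gamma=2^{L(\bar D+2\delta)+1}$. Therefore
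\begin{equation}
G_m=\Gamma^{-1}\alpha^{-1/2}\hat\tau_m\alpha^{-1/2}
\end{equation}
lies between 0 and $I$.

Alice measures $\{G_m,I-G_m\}$. She applies $\cK_+$ to the CTC systems on the first outcome and $\cK_-$ on the second; this way of amplifying an outcome is due to JLW. Then $W_m=w_-I+(w_+-w_-)G_m$, and Bob's state is
\begin{equation}
\frac{(\kappa_n-1)\cS(\hat\tau_m)+\Gamma\cS(\alpha)}{\kappa_n-1+\Gamma},
\end{equation}
read as $\cS(\hat\tau_m)$ if $w_-=0$. Our choice of $\delta$ makes $\Gamma/\kappa_n\to0$. Since $\cS$ does not increase trace distance, Bob's decoder succeeds with probability tending to 1. Letting $\delta\to0$ proves (P1).

The supremum over $k$ in $f$ reflects a familiar difficulty. If $\omega$ is the Choi state of a channel, $f(\infty)$ is the classical capacity of that channel, for which regularization is needed in general \cite{Hastings}. There are nevertheless explicit answers in the cases of most interest. Define
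\begin{equation}
\eta(\omega)=\sup_k\ \sup_{\tau\ne\alpha_k}\frac{D(\cS_k(\tau)\|\omega_B^{\otimes k})}{D(\tau\|\alpha_k)},
\end{equation}
a quantum version of the strong data processing constant \cite{AGKN}.
\begin{itemize}
\item[(P2)] Let $\Lambda<\infty$. For pure $\omega$, the capacity in (P1) is
\begin{equation}
\min_{0\le s\le1}\big(s\Lambda+r\log\Tr\,\omega_A^s\big).
\label{pure}
\end{equation}
For arbitrary $\omega$ and unlimited copies, the capacity is $\eta(\omega)\Lambda$. For a Bell pair of visibility $v\in(0,1]$, that is, $\omega=v\Phi+(1-v)I/4$ on two qubits, $\eta(\omega)=v^2$.
\end{itemize}
For perfect Bell pairs, (\ref{pure}) is $\min(\Lambda,r)$.

If $\omega$ is pure, $\cS_k$ is transposition in the Schmidt basis, which preserves $\chi$. An admissible ensemble with average $\bar\tau$ has $\chi\le H(\bar\tau)$, and by (\ref{donald}) also $\chi\le k\lambda-D(\bar\tau\|\alpha_k)$. Averaging these bounds with weights $1-s$ and $s$ gives
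\begin{align}
\chi&\le sk\lambda+H(\bar\tau)+s\Tr\,\bar\tau\log\alpha_k\nonumber\\
&\le k\big(s\lambda+\log\Tr\,\omega_A^s\big),
\label{gibbs}
\end{align}
where the second line is the Gibbs variational principle.

In the other direction, take $k=1$. Ensembles with a given average $\tau$ realize every value of $\chi$ from 0 to $H(\tau)$, as one sees by mixing each eigenstate of $\tau$ with $\tau$ itself in a varying proportion. Their cost is $\chi+D(\tau\|\omega_A)$. So
\begin{equation}
f(\lambda)\ge\max_\tau\min_{0\le s\le1}\big(s\lambda+H(\tau)+s\Tr\,\tau\log\omega_A\big).
\end{equation}
The expression is concave in $\tau$ and affine in $s$, so the maximum and minimum can be exchanged. The result matches (\ref{gibbs}), which proves (\ref{pure}).

With unlimited copies, (\ref{donald}) and (\ref{dom}) give
\begin{equation}
\chi(\{\cS_k(\tau_m)\})\le\max_mD(\cS_k(\tau_m)\|\omega_B^{\otimes k})\le\eta(\omega)n\Lambda
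\end{equation}
for every $k$. For achievability, take the ensemble with $\tau$ at probability $\epsilon$ and $\alpha_k$ at probability $1-\epsilon$. Its cost is $\epsilon D(\tau\|\alpha_k)$. By (\ref{donald}), the Holevo quantity of its image is $\epsilon D(\cS_k(\tau)\|\omega_B^{\otimes k})-O(\epsilon^2)$, because $\cS_k(\tau)$ is supported within $\supp\omega_B^{\otimes k}$. Hence $\liminf_{\lambda\to0}f(\lambda)/\lambda\ge\eta(\omega)$. Now let $r\to\infty$ in (P1).

For the noisy Bell pair, $\cS_k(\tau)=\Delta_v^{\otimes k}(\tau^T)$, where $\Delta_v(\rho)=v\rho+(1-v)(\Tr\rho)I/2$. King's hypercontractivity theorem \cite{King} states that, for all $k$ and $1<p\le q$ with $v^2\le(p-1)/(q-1)$,
\begin{equation}
\|\Delta_v^{\otimes k}(Z)\|_q\le\|Z\|_p,
\end{equation}
where $\|Z\|_p=(2^{-k}\Tr|Z|^p)^{1/p}$. In these normalized norms,
\begin{equation}
\log\|2^k\tau\|_{1+s}=sD(\tau\|\alpha_k)+O(s^2).
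\end{equation}
Setting $q=1+s$ and $p=1+v^2s$ and letting $s\to0$ gives $\eta\le v^2$. A qubit with Bloch vector of length $x$ has $D(\tau\|I/2)=x^2/(2\ln2)+O(x^4)$, so states near $I/2$ give $\eta\ge v^2$. This proves (P2).

Relaying needs one precaution. In the geometry of the previous section, give the P-CTCs to Alice and Clio. The weights of their loops multiply, so Clio reads $m'$ and Bob reads $y$ with probability proportional to
\begin{equation}
\Tr\big[(W_m\otimes E_{m'})\omega^{\otimes k}\big]\;\Tr\big[(W_{m'}\otimes E_y)\omega^{\otimes k}\big],
\end{equation}
where $\{E_y\}$ is the decoding POVM. If the total weight of Clio's loop depended on $m'$, it would bias her reading of Alice's message. In our code this weight is $w_-+(w_+-w_-)/\Gamma$ for every $m'$. So the links compose as ordinary channels, and their errors add. For any other choice of codes, Bob's state is a mixture of states allowed by (\ref{dom}), and the upper bounds are unchanged. Thus (P1) and (P2) also hold for the radio to the past.

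\section{Conclusion}

We have found the largest rate at which the radio of Bub and Stairs can send messages to the past, in both models and for all noise channels and shared states. The two models use their resources very differently. A D-CTC is limited only by its own noise, and the correlation between the laboratories may be arbitrarily weak. A P-CTC with finite $\Lambda$ consumes correlation in proportion to the message, and additional copies cannot make up for noise in the shared state.

For example, let the CTC be a qubit with noise $\Delta_\mu$, where $0<\mu<1$, and let the parties have unlimited Bell pairs of visibility $v>0$. The Choi state of $\Delta_\mu$ has extreme eigenvalues $(1+3\mu)/4$ and $(1-\mu)/4$. The weight $w(\cK)$ is the overlap of its $n$th tensor power with the state $(\cK^\dagger\otimes\id)(\Phi)$. So $w_\pm$ are the $n$th powers of those eigenvalues, attained by the identity and by bit flips. Using King's value of $C(\Delta_\mu)$ \cite{KingCap}, the two capacities are
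\begin{equation}
C_D=1-h_2\Big(\frac{1-\mu}2\Big),\qquad C_P=v^2\log\frac{1+3\mu}{1-\mu},
\end{equation}
where $h_2$ is the binary entropy. The P-CTC radio is faster with good pairs, and the D-CTC radio is faster with sufficiently poor ones.

Throughout, Alice's message has been chosen independently of what Bob reads. We draw no conclusion about computation in closed loops, and in particular do not rely on the claim of Ref.~\cite{BS} that P-CTC relays have the power of PSPACE. Under the usual P-CTC rule, a relay network of polynomial size is a single postselected circuit, and so decides only problems in PP \cite{Aaronson,Lloyd}. Two questions remain open: the exact zero-error rate of a noisy D-CTC radio, and the problem posed by JLW in which the causal loop itself passes through a noisy memory.

\end{document}
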